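\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\M}{{\mathcal M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bb}{\frac{\sqrt{-1}}{2\pi}}
\newcommand{\ddb}{\tfrac{\sqrt{-1}}{2\pi}\pa\bar\pa}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{$K$ Energy on Hypersurfaces and Crofton's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mabuchi energy, hypersurfaces, Crofton's formula}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of Lu's formula
\cite[Theorem 1.1]{Lu} for the limiting slope of the $K$ energy on a
Fano hypersurface.

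Let $M\subset CP^n$, $n\geq 2$, be a smooth hypersurface of degree
$d\leq n$, and let $\omega=\ddb\log|Z|^2$ be the Fubini-Study form.
Given real weights $\lambda_0,\dots,\lambda_n$ with sum zero, put
\[
\sigma(t)={\rm diag}(t^{\lambda_0},\dots,t^{\lambda_n}),\qquad
M_t=\sigma(t)M,\qquad \omega_t=\sigma(t)^*\omega|_M
\]
for $t>0$. The forms $(n-d+1)\omega_t$ lie in $c_1(M)$, and we write
$\M(t)$ for the $K$ energy of $(n-d+1)\omega_t$ relative to
$(n-d+1)\omega_1$. The limit of $t\M'(t)$ as $t\to0$ is the quantity
behind Tian's $K$ stability~\cite{T2}. When $M_t$ tends to a normal
variety, Ding and Tian~\cite{DT} expressed it as a generalized Futaki
invariant. For most weights, however, $M_t$ tends to a union of
hyperplanes with multiplicities, and this is the case that Lu treated.

Lu writes $t\M'(t)$ as an integral over $M_t$ which involves second
derivatives of the defining polynomial. The difficulty is to show that
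nothing concentrates where the limiting hyperplanes meet. He does so by
uniform estimates for the sheets of $M_t$, volume estimates in
shrinking tubes which use a theorem of Phong and Sturm, and an $L^2$
gradient estimate. See also~\cite{Li} for a tropical reading of the
formula, and~\cite{PS2} for a related formula on curves. Later, the
slope on a general projective manifold was described by Paul~\cite{Pa}
through the hyperdiscriminant and the Chow form (see also~\cite{Ka}),
and by Boucksom, Hisamoto and Jonsson~\cite{BHJ} through intersection
numbers on a test configuration. To reach Lu's formula from one of
these theorems, one must still compute the algebraic invariant in it.

Our proof needs neither those estimates nor the general theorems. We
study $\M(t)/\log t$ in place of $t\M'(t)$, and the gain is that the
integrand is then {\sl uniformly bounded}. By Crofton's formula and
dominated convergence, it suffices to find its limit at the $d$ points
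where $M_t$ meets one fixed general line. This is a question about a
polynomial in one variable. A monotonicity lemma then returns us to the
derivative.

To state the theorem, let $M$ be defined by
\[
F=\sum_{j=0}^p a_jZ_0^{\alpha_0^j}\cdots Z_n^{\alpha_n^j},
\qquad a_j\neq0,
\]
where the monomials are distinct, and set
\begin{equation}\label{phi}
w_j=\sum_{k=0}^n\lambda_k\alpha_k^j,\qquad
\lambda=\max_j w_j,\qquad
\phi_i(x)=\min_j\,(-w_j+\alpha_i^jx).
\end{equation}
The following is the condition of \cite[Section 3]{Lu}.

\begin{definition}\label{generic}
The weights are called generic if
\begin{enumerate}
\item the numbers $w_0,\dots,w_p$ are distinct;
\item for each $i$, no three of the graphs of the functions
$-w_j+\alpha_i^jx$, $0\leq j\leq p$, have a common point.
\end{enumerate}
\end{definition}

\begin{theorem}[Lu]\label{main}
For generic weights,
\[
\lim_{t\to0}\,t\frac{d}{dt}\M(t)=\frac2d\left(
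-\frac{\lambda(d-1)(n+1)}{n}
+\sum_{i=0}^n\int_0^\infty\phi_i'(x)(\phi_i'(x)-1)\,dx\right).
\]
\end{theorem}

The existence of the limit is part of what we prove, and the weights
need not be rational. One half of the argument does not use
condition~(2), and it gives the following

\begin{theorem}\label{ke}
If $M$ admits a K\"ahler-Einstein metric, then for all real weights
with sum zero,
\[
-\frac{\lambda(d-1)(n+1)}{n}
+\sum_{i=0}^n\int_0^\infty\phi_i'(x)(\phi_i'(x)-1)\,dx\leq0.
\]
\end{theorem}

\begin{rem}
Theorem 1.2 in the 2001 version of~\cite{Lu} has the opposite sign. The
sign above is the correct one: for $F=Z_0^2+Z_1^2+Z_2^2$ and the
weights $(1,0,-1)$, the left side is $-1$. Also, Theorem~\ref{ke} does
not follow from Theorem~\ref{main} by continuity alone. If $F$ contains
$Z_0^d$, $Z_0^{d-1}Z_1$ and $Z_0^{d-2}Z_1^2$, then condition~(2) fails
for all weights.
\end{rem}

Several ingredients come from earlier work. Lemma~\ref{volume} and
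Proposition~\ref{energy} are forms of the formula of Tian~\cite{T1} and
Phong-Sturm \cite[Theorem 6]{PS1} for the $K$ energy of a hypersurface.
Lemma~\ref{monotone} is the familiar positivity of fiber integrals
(cf.~\cite[Lemma 3.1]{PS1}). It makes the $K$ energy a difference of
two convex functions of $\log t$, which is also implicit
in~\cite{Pa,Ka}. Lines are implicit there as well, since the
hyperdiscriminant of a hypersurface is the equation of its tangent
lines. Locating the roots by the corners of $\phi_i$ is Newton's
polygon method, which Lu also uses. What we add is the reduction to a
single line by dominated convergence. All of these ingredients are
proved below.

\section{An integral formula for the $K$ energy}

In this section, we express the $K$ energy by two integrals over $M_t$.
The weights are arbitrary. We put
\[
m=n-1,\qquad c=n-d+1,\qquad s=\log t^2,
\]
and a dot denotes $\pa/\pa s=\frac t2\,\pa/\pa t$.

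Let $Z=Z(z_1,\dots,z_m)$ be a holomorphic lift to
$\C^{n+1}\setminus\{0\}$ of a coordinate chart of $M$. Since $M$ is
smooth, $\nabla F(Z)\neq0$, and we can define
\begin{equation}\label{uv}
u=\log\sum_{i=0}^ne^{\lambda_is}|Z_i|^2,\quad
v=\log\sum_{i=0}^ne^{-\lambda_is}\Big|\frac{\pa F}{\pa Z_i}\Big|^2,
\quad \xi=v-(d-1)u.
\end{equation}
The functions $\dot u$ and $\xi$ do not depend on the lift, and
$\omega_t=\ddb u$.

Along a path of K\"ahler forms $\eta=\eta_0+\ddb\psi$ in $c_1(M)$ of
volume $V$, the $K$ energy has by definition~\cite{Ma} the derivative
$-\frac mV\int_M\dot\psi\,({\rm Ric}(\eta)-\eta)\wedge\eta^{m-1}$. For
$\eta=c\,\omega_t$ we have $\dot\psi=c\,\dot u$ and $V=c^md$, so
\begin{equation}\label{def}
\dot\M=-\frac md\int_M\dot u\,({\rm Ric}(\omega_t)-c\,\omega_t)
\wedge\omega_t^{m-1}.
\end{equation}

The hypersurface $M_t$ is defined by $F_t=F\circ\sigma(t)^{-1}$. The
functions $\xi$ and $\dot u$ are the pull-backs by $\sigma(t)$ of the
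functions
\[
\xi_t=\log\frac{|\nabla F_t|^2}{|Z|^{2(d-1)}},\qquad
h=\frac{\sum\lambda_i|Z_i|^2}{|Z|^2}
\]
on $M_t$. Our two integrals are
\[
I(s)=\int_M\xi\,\omega_t^m=\int_{M_t}\xi_t\,\omega^m,\qquad
H(s)=\int_M\dot u\,\omega_t^m=\int_{M_t}h\,\omega^m.
\]

\begin{lemma}\label{volume}
On the chart there is a nowhere zero holomorphic function $g$,
independent of $t$, such that
$\det(u_{k\bar l})=|g|^2e^{\xi-cu}$.
\end{lemma}

{\bf Proof.} Let $A$ be the $(n+1)\times n$ matrix with columns
$Z,\pa Z/\pa z_1,\dots,\pa Z/\pa z_m$. It has rank $n$, and the row
vector $\nabla F(Z)$ annihilates it. By Cramer's rule, the minor of $A$
which omits row $i$ is $(-1)^ig\,\pa F/\pa Z_i$ for a nowhere zero
holomorphic function $g$. As $\sum\lambda_k=0$, replacing $A$ by
$\sigma(t)A$ multiplies this minor by $t^{-\lambda_i}$. By the
Cauchy-Binet formula, the Gram matrix of the columns of $\sigma(t)A$
therefore has determinant $|g|^2e^v$. On the other hand, the first
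entry of this Gram matrix is $e^u$, and its Schur complement is
\[
(e^u)_{k\bar l}-e^{-u}(e^u)_k(e^u)_{\bar l}=e^uu_{k\bar l}.
\]
Hence $e^{nu}\det(u_{k\bar l})=|g|^2e^v$, and $v-nu=\xi-cu$.
\qed

\begin{prop}\label{energy}
We have $\dot\M=\frac1d(\dot I-cH)$.
\end{prop}

{\bf Proof.} Apply $\ddb$ and $\pa/\pa s$ to the logarithm of the
identity in Lemma~\ref{volume}. This gives
\[
{\rm Ric}(\omega_t)-c\,\omega_t=-\ddb\xi,\qquad
\frac{\pa}{\pa s}\,\omega_t^m=(\dot\xi-c\,\dot u)\,\omega_t^m.
\]
The total volume is constant, so $\int_M\dot\xi\,\omega_t^m=cH$.
Therefore
\[
\dot I-cH=m\int_M\xi\,\ddb\dot u\wedge\omega_t^{m-1}
=m\int_M\dot u\,\ddb\xi\wedge\omega_t^{m-1},
\]
and the proposition follows from~\eqref{def}.
\qed

\begin{lemma}\label{monotone}
The function $\dot I+n(d-1)H$ is nondecreasing in $s$.
\end{lemma}

{\bf Proof.} Write $s=\zeta+\bar\zeta$ with $\zeta\in\C$, and let
$\beta=\bb d\zeta\wedge d\bar\zeta$. By~\eqref{uv}, $u$ and $v$ are
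plurisubharmonic in $(\zeta,z)$. Thus, with $\pa\bar\pa$ taken on
$\C\times M$, the closed forms $\Omega=\ddb u$ and
$\ddb v=\ddb\xi+(d-1)\Omega$ are semipositive, and
\[
\ddb(\xi\,\Omega^m)+(d-1)\,\Omega^n\geq0.
\]
We integrate this over the fiber $M$. The first term gives
$\ddot I\beta$. For the second, we have
$\Omega^n=n(\ddot u-|\pa\dot u|^2)\,\beta\wedge\omega_t^m$, where
$|\pa\dot u|$ is computed on $(M,\omega_t)$. Differentiating $H$ and
integrating by parts on $M$, we find
$\dot H=\int_M(\ddot u-|\pa\dot u|^2)\,\omega_t^m$. So
$\ddot I+n(d-1)\dot H\geq0$.
\qed

\section{The limit along a line}

In this section, we compute the limits of $H$ and $I/s$ and prove the
theorems. If $d=1$, then $c\,\omega_t$ is K\"ahler-Einstein and
$\phi_i'$ takes only the values $0$ and $1$, so all the quantities in
both theorems vanish. From now on let $d\geq2$. We number the monomials
so that $w_0=\lambda$, and we write
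\[
P_i=\{Z_i=0\},\qquad
S=\sum_{i=0}^n\int_0^\infty\phi_i'(\phi_i'-1)\,dx.
\]

Let $d\ell$ be the $U(n+1)$-invariant probability measure on the space
of lines in $CP^n$. The classical formula of Crofton says that for a
smooth hypersurface $N$ and a continuous function $f$ on $N$,
\begin{equation}\label{crofton}
\int_Nf\,\omega^m=\int\sum_{q\in\ell\cap N}f(q)\,d\ell.
\end{equation}
(To see this, pull the volume form $d\ell$ back to
$\{(q,\ell):q\in\ell\}$ and integrate over the lines through $q$. We
get an invariant $(m,m)$ form on $CP^n$, hence a multiple of
$\omega^m$. Fubini's theorem gives~\eqref{crofton} up to this multiple,
and the case $N=P_0$, $f=1$ shows that it is $1$.) Lines tangent to $N$
or contained in $N$ form a null set, so we may count the points with
multiplicity.

Call a line {\sl general} if it misses $P_i\cap P_k$ for all $i\neq k$.
Almost every line is general. Such a line meets each $P_i$ in a single
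point $q_i$, at which only the $i$-th coordinate vanishes.

\begin{lemma}\label{line}
Let the weights be generic and let $\ell$ be a general line. As
$t\to0$,
\[
\sum_{q\in\ell\cap M_t}h(q)\to\sum_{i=0}^n\alpha_i^0\,h(q_i),\qquad
\frac1s\sum_{q\in\ell\cap M_t}\xi_t(q)\to S-\lambda d.
\]
\end{lemma}

{\bf Proof.} The function $\phi_i$ is concave and piecewise linear,
with $\phi_i(0)=-\lambda$. Its slope near $0$ is $\alpha_i^0$ by
condition~(1). Its slope for large $x$ is $0$, because $F$ is
irreducible and so is not divisible by $Z_i$. Let $\mu_i(r)$ be the
drop in slope at a corner $r>0$. Then
$\phi_i'(x)=\sum_{r>x}\mu_i(r)$, and consequently
\begin{equation}\label{count}
\sum_{i,r}\mu_i(r)=\sum_i\alpha_i^0=d,
\end{equation}
\begin{equation}\label{sum}
S=\sum_{i,r}\mu_i(r)\int_0^r(\phi_i'-1)\,dx
=\sum_{i,r}\mu_i(r)(\phi_i(r)-r)+\lambda d.
\end{equation}

Fix $i$ and a corner $r>0$ of $\phi_i$. Parametrize $\ell$ near $q_i$
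by $Z(z)=b+zb'$, where $[b]=q_i$ and $b_i'=1$, so that $Z_i(z)=z$.
Substitute $z=t^ry$ in
\[
F_t=\sum_ja_jt^{-w_j}Z_0^{\alpha_0^j}\cdots Z_n^{\alpha_n^j}.
\]
The $j$-th term carries the factor $t^{-w_j+\alpha_i^jr}$, and the
least of these exponents is $\phi_i(r)$. Let $J$ be the set of $j$ for
which it is attained, and put
\[
G(y)=\sum_{j\in J}a_j\Big(\prod_{k\neq i}b_k^{\alpha_k^j}\Big)
y^{\alpha_i^j}.
\]
Differentiating a term in $Z_i$ lowers its exponent by $r$, while
differentiating in another variable does not lower it. So, term by term
and locally uniformly in $y$,
\begin{equation}\label{limit}
t^{-\phi_i(r)}F_t(Z(t^ry))\to G(y),\qquad
t^{r-\phi_i(r)}(\nabla F_t)(Z(t^ry))\to G'(y)\,e_i,
\end{equation}
where $e_i$ is the $i$-th unit vector.

By condition~(2), $G$ is a binomial whose exponents differ by
$\mu_i(r)$. It has $\mu_i(r)$ nonzero roots, all simple. For each such
root $y_0$, Hurwitz's theorem gives a point $q=[Z(t^ry(t))]$ of
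$\ell\cap M_t$ with $y(t)\to y_0$. Since $G'(y_0)\neq0$,
\eqref{limit} shows that
\begin{equation}\label{point}
q\to q_i,\qquad \xi_t(q)=(\phi_i(r)-r)\,s+O(1).
\end{equation}
For small $t$, different triples $(i,r,y_0)$ give different points, and
by~\eqref{count} there are $d$ of them. They exhaust $\ell\cap M_t$,
since $\ell\not\subset M_t$ by~\eqref{limit}. The lemma follows by
adding up~\eqref{point} and using~\eqref{sum}.
\qed

\medskip

{\bf Proof of Theorem~\ref{main}.} By~\eqref{uv}, $|\dot u|$ and
$|\dot v|$ are at most $\max|\lambda_i|$. At $s=0$ the function $\xi$
is bounded, because $M$ is compact. Hence
\begin{equation}\label{bound}
|\xi_t|\leq C(1+|s|)\quad\text{on }M_t,
\end{equation}
with $C$ independent of $t$. The sums in Lemma~\ref{line} have $d$
terms, so both expressions there are bounded uniformly in $\ell$ for
$s\leq-1$. By~\eqref{crofton} and dominated convergence,
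\begin{equation}\label{IH}
\frac{I}{s}\to S-\lambda d,\qquad
H\to\sum_{i=0}^n\alpha_i^0\int_{P_i}h\,\omega^m
=-\sum_{i=0}^n\frac{\alpha_i^0\lambda_i}{n}=-\frac\lambda n
\end{equation}
as $s\to-\infty$. Here we used that, by symmetry, $|Z_k|^2/|Z|^2$ has
mean value $1/n$ on $P_i$ for $k\neq i$.

Since $H$ converges, Lemma~\ref{monotone} shows that $\dot I$ has a
limit in $[-\infty,\infty)$. By l'H\^opital's rule, this is also the
limit of $I/s$. Proposition~\ref{energy} now gives
\[
t\M'(t)=2\dot\M\to\frac2d\Big(S-\lambda d+\frac{c\lambda}{n}\Big)
=\frac2d\Big(S-\frac{\lambda(d-1)(n+1)}{n}\Big),
\]
because $nd-c=(d-1)(n+1)$.
\qed

\medskip

{\bf Proof of Theorem~\ref{ke}.} The function $\phi_i'$ is bounded by
$d$, vanishes for $x>\max|w_j-w_k|$, and depends continuously on the
weights at every $x$ which is not a corner. So $S$ is continuous in the
weights, as is $\lambda$. Condition~(1) holds off finitely many
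hyperplanes in the space of weights, and we may therefore assume it.

Under~(1) the exponents $\alpha_i^j$, $j\in J$, are distinct, so $G$
still has $\mu_i(r)$ nonzero roots, counted with multiplicity. The only
change in the proof of Lemma~\ref{line} is that $G'(y_0)$ may vanish,
and~\eqref{point} becomes $\xi_t(q)\leq(\phi_i(r)-r)s+O(1)$. As $s<0$,
Fatou's lemma and~\eqref{bound} give $\liminf I/s\geq S-\lambda d$. The
rest of the preceding proof then yields
\[
\lim_{t\to0}t\M'(t)\geq
\frac2d\Big(S-\frac{\lambda(d-1)(n+1)}{n}\Big).
\]
If the right side were positive, $\M(t)$ would tend to $-\infty$. This
contradicts the theorem of Bando and Mabuchi~\cite{BM} that the $K$
energy of a Fano K\"ahler-Einstein manifold is bounded below on
$c_1(M)$.
\qed

\begin{rem}
Condition~(2) cannot be omitted from Theorem~\ref{main}. Take
$F=(Z_0+Z_1)^2+Z_0Z_2$ and the weights $(2,3,-5)$, which satisfy~(1).
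Then $F_t=t^{-6}(Z_1+tZ_0)^2+t^3Z_0Z_2$, and $|\nabla F_t|$ is of order
$t^{-3/2}$ at both points of $M_t$ on a general line. Thus $I/s\to-3$
and $H\to-3$, so $t\M'(t)\to0$. The right side in Theorem~\ref{main}
equals $-7$.
\end{rem}

\end{document}
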